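\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremA}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\1}{\mathds{1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Trel}{T_{\rm rel}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A recursion for the spectral gap and time scale separation
in the low temperature East model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the East model on $L$ sites with vacancy density $q$. Chleboun,
Faggionato and Martinelli showed that for $L=O(1/q)$ its relaxation time is
$n!\,q^{-n}2^{-\binom n2}$, $n=\lceil\log_2L\rceil$, up to a bounded power
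of $q$. We give a short and self-contained proof. Using a reflection symmetry of
one Perron--Frobenius eigenfunction, we show that the spectral gaps satisfy
$\lambda_L\asymp q\sum_{L/2\le x<L}\lambda_x$. Both bounds of the theorem then
reduce to the volume of a simplex. No block dynamics, flow or bottleneck has to
be constructed. The recursion also gives the known results on time scale
separation and dynamic heterogeneity, and it extends the separation between the
lengths $q^{-\gamma}$ and $2q^{-\gamma}$ from $\gamma<1/2$ to all $\gamma<1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The East model \cite{JE} is a chain of $0$-$1$ spins in which a spin can be
refreshed only while its left neighbor is a $0$, also called a vacancy. It is a
basic example of the kinetically constrained models used to describe glassy
dynamics \cite{SE,HT}. Its equilibrium is a product measure, yet it relaxes very
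slowly when the vacancy density $q$ is small.

Aldous and Diaconis \cite{AD} proved that the relaxation time is bounded
uniformly in the length of the chain. For the infinite chain its logarithm is
asymptotic to $(\log q)^2/(2\log2)$ as $q\downarrow0$. Here the upper bound comes
from the bisection method \cite{CMRT}, and the lower bound (see \cite{CMST}) from
the combinatorics of Chung, Diaconis and Graham \cite{CDG}. Such estimates are
too coarse to compare two lengths of the same order. Chleboun, Faggionato and
Martinelli \cite[Theorem 2]{CFM} found the relaxation time up to a bounded power
of $q$ for every length $L=O(1/q)$. Their results on time scale separation and
dynamic heterogeneity at mesoscopic lengths are built on this theorem.

The two bounds of \cite{CFM} have separate proofs. The upper bound uses block
dynamics, or alternatively electrical flows, along a tuned sequence of
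overlapping intervals. The lower bound is the harder one. A bottleneck is defined
through a deterministic dynamics that erases vacancies, the response of that
dynamics to a single flip is analyzed, and a second algorithm locates vacancies
in every boundary configuration. The work \cite{CFM2} in higher dimensions again
uses block dynamics, capacities and an algorithmic bottleneck. The bisection
method has been revisited in \cite{H}. The monograph \cite{HT} treats the leading
asymptotics and refers to \cite{CFM} for the finer result.

Here we obtain both bounds from one recursion for the spectral gap (Theorem
\ref{thm:rec}), which to our knowledge is new. It is proved by taking scalar
products of one eigenfunction with a few simple functions. Apart from basic facts
on finite Markov chains, the only outside result we use is the Perron--Frobenius
theorem. From the recursion we recover Theorems 2 to 5 of \cite{CFM}, and we give
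them the same numbers. Theorem 1 of \cite{CFM}, which compares relaxation, mixing
and hitting times, is neither used nor reproved.

Two of our ingredients have appeared before. The first is a change of basis at a
single site which exchanges the filled state with the equilibrium state. Jack,
Mayer and Sollich \cite{JMS} used it as a duality of the Fredrickson--Andersen
model, and Elmatad and Jack \cite{EJ} used a spin rotation of this kind to map a
softened East model to its mirror image. We apply it to a finite chain killed at
its right end, where it exchanges the two boundary terms. The second ingredient
is the count of increasing integer sequences in which each term is at most twice
the previous one. These are the tournament sequences studied by Cook and Kleber
\cite{CK}. They also arise in \cite[Section 5.2]{CFM}, and we take from there the
idea of comparing their number with a volume.

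\subsection{Model and notation}

Throughout, $0<q<1/2$ and $p=1-q$. Let $\Omega_L=\{0,1\}^{\{1,\dots,L\}}$, with
$\Omega_0$ a single point, and let $\1$ be the configuration without vacancies.
Let $\pi$ be the product measure with $\pi(\eta_x=0)=q$. We write
$\ip fh=\pi(fh)$ and $\|f\|^2=\ip ff$. A function on $\Omega_x$ is also regarded
as a function on $\Omega_L$ for each $L\ge x$.

With $\pi_x$ the average over the spin at $x$, put
\[
A_xf=(1-\eta_x)f,\qquad B_xf=f-\pi_x(f),\qquad A_0=I.
\]
These are orthogonal projections, and those at different sites commute. The East
process on $\Omega_L$ is the Markov chain whose generator $\cL_L$ is given by
\begin{equation}\label{eq:gen}
-\cL_L=\sum_{x=1}^LA_{x-1}B_x .
\end{equation}
The convention $A_0=I$ represents a frozen vacancy at the origin. The chain is
irreducible and reversible with respect to $\pi$. Its law when started from
$\eta$ is $\bbP_\eta$.

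\subsection{Graphical construction and basic coupling}

Give each site an independent Poisson clock of rate one, and each ring an
independent coin which equals $1$ with probability $p$. A ring at $x$ is
\emph{legal} if $x-1$ is vacant at that moment, and then the spin at $x$ takes
the value of the coin. This builds the process for all initial conditions at
once. The first $x$ spins depend only on their own clocks, coins and initial
values. Let $\tau_x$ be the time of the first legal ring at $x$.

We recall a standard property of this coupling (see \cite[Section 1.2]{CFM}). Let
$\tau_x^*$ be the value of $\tau_x$ for the initial condition $\1$. In that
process $x$ is filled until $\tau_x^*$, so $\tau_1^*<\tau_2^*<\cdots$. If all the
processes agree on the first $x-1$ sites from time $\tau_{x-1}^*$ on, then the
ring at time $\tau_x^*$ is legal for all of them, and afterwards they agree at
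$x$ as well. By induction, $\tau_x\le\tau_x^*$ for every $x$ and every initial
condition. Hence
\begin{equation}\label{eq:coupling}
\bbP_\eta(\tau_x>t)\le\bbP_{\1}(\tau_x>t)\le\bbP_{\1}(\tau_{x+1}>t).
\end{equation}

\section{Main results}

\begin{definition}[Relaxation time]
The spectral gap $\lambda_L$ is the least nonzero eigenvalue of $-\cL_L$, and
$\Trel(L)=1/\lambda_L$. In particular $\lambda_1=1$.
\end{definition}

Lengths that are not integers are rounded down. For positive functions $f,h$ of
$q$ we follow the notation of \cite{CFM}. Thus $f\asymp h$ means that $f/h$ stays
bounded away from $0$ and $\infty$ as $q\downarrow0$, and $f\succ h$ means that
$\liminf_{q\downarrow0}q^\beta f/h>0$ for some $\beta>0$.

\subsection{Bounds on the relaxation time}

The first result expresses the gap through the gaps of shorter chains. It is
sharp up to constants when $qL$ is bounded.

\begin{theoremA}[Recursion for the spectral gap]\label{thm:rec}
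For every $L\ge2$,
\begin{equation}\label{eq:rec}
\frac{p^{2L}}4\;q\sum_{L/2\le x<L}\lambda_x
\;\le\;\lambda_L\;\le\;
\frac2{p^{2L}}\;q\sum_{L/2\le x<L}\lambda_x .
\end{equation}
\end{theoremA}

Solving the recursion gives the theorem of Chleboun, Faggionato and Martinelli.

\begin{theoremA}[Bounds on the relaxation time]\label{thm:main}
For each $d>0$ there are $\alpha=\alpha(d)$ and $\alpha'=\alpha'(d)$ such that,
whenever $1\le L\le d/q$ and $n=\lceil\log_2L\rceil$,
\begin{equation}\label{eq:main}
q^{\alpha}\,\frac{n!}{q^n2^{\binom n2}}\;\le\;\Trel(L)\;\le\;
q^{-\alpha'}\frac{n!}{q^n2^{\binom n2}} .
\end{equation}
\end{theoremA}

\subsubsection{Some heuristics behind \eqref{eq:rec}}\label{sec:heur}
The following picture is not used in the proofs. The origin acts on the site $L$
through an intermediate vacancy, at $x$ say. It creates this vacancy at a rate of
about $q\lambda_x$ and removes it at a rate of about $\lambda_x$. Meanwhile the
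vacancy acts on $L$ at rate $\lambda_{L-x}$. The route through $x$ should
therefore contribute about $q\min(\lambda_x,\lambda_{L-x})$ to $\lambda_L$, and
summing over $x$ suggests \eqref{eq:rec}.

Bounding this contribution by $q\lambda_x$ is easy, because the sites up to $x$
evolve on their own. Bounding it by $q\lambda_{L-x}$, as one would like for
$x<L/2$, is harder, because the vacancy at $x$ is not frozen. The symmetry makes
the second bound unnecessary. For odd $L$ it shows that, in the quasi-stationary
regime, the leftmost vacancy at time $\tau_L$ lies beyond $L/2$ with probability
close to $1/2$ when $qL$ is small. So only the easy routes need an estimate.

\subsection{Time scale separation and dynamic heterogeneity}

\begin{theoremA}[Time scale separation]\label{thm:sep}\
\begin{enumerate}[(i)]
\item For fixed $L$, $\Trel(L)\asymp q^{-\lceil\log_2L\rceil}$. Hence, for fixed
$L$ and $L'$, the relation $\Trel(L')\succ\Trel(L)$ holds exactly when
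$\lceil\log_2L'\rceil>\lceil\log_2L\rceil$.
\item For every $L\ge1$,
\begin{equation}\label{eq:double}
\Trel(2L)\ge\frac{p^{4L}}{2qL}\,\Trel(L).
\end{equation}
Hence $\Trel(2L)\succ\Trel(L)$ for $L=d/q^\gamma$, for all $d>0$ and
$\gamma\in(0,1)$.
\end{enumerate}
\end{theoremA}

\begin{remark}
In \cite{CFM} the ratio $2$ between the lengths is obtained for $\gamma<1/2$, by
an additional argument with the distinguished zero. For $1/2\le\gamma<1$ the
ratio there is a sufficiently large constant depending on $\gamma$.
\end{remark}

At lengths of order $1/q$ the separation disappears.

\begin{theoremA}[No separation on scale $1/q$]\label{thm:nosep}
For all $d,d'>0$ we have $\Trel(d/q)\asymp\Trel(d'/q)$.
\end{theoremA}

The last result says that the lifetime of a vacancy depends sharply on the length
of the filled block to its left.

\begin{theoremA}[Dynamic heterogeneity]\label{thm:het}
Fix $\gamma\in[0,1)$ and let $\ell=\ell(q)$ be a positive integer with
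$\ell=O(q^{-\gamma})$. For the East process on $\Omega_L$ the following hold as
$q\downarrow0$.
\begin{enumerate}[(i)]
\item If $L=o(1/q)$ and $t\ge\Trel(2\ell)$, then
\[
\sup_\eta\bbP_\eta\bigl(\eta(t)\text{ has two vacancies at distance at most }
\ell\bigr)\to0 .
\]
\item If $L\ge2\ell$, $t\le\Trel(\ell)$, $\eta_L=0$ and $\eta_x=1$ for
$L-2\ell<x<L$, then $\bbP_\eta(\eta_L(t)=0)\to1$.
\end{enumerate}
\end{theoremA}

The choice $\ell=\lfloor d/(2q^\gamma)\rfloor$ gives \cite[Theorem 5]{CFM}, and
shows that the small constant $\epsilon$ in that statement can be taken equal
to $1/2$.

\section{Preliminary results on the killed process}

We first identify $\lambda_L$ with the decay rate of the tail of $\tau_L$. Links
of this kind are familiar (compare \cite[Theorem 1]{CFM} and
\cite[Appendix]{CFM2}), and we include the short proof.

Legal rings at $L$ occur at rate $1-\eta_{L-1}$. Therefore the first $L-1$ spins,
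killed at time $\tau_L$, have generator $-H_L$, where
\begin{equation}\label{eq:H}
H_L=-\cL_{L-1}+A_{L-1}\qquad\text{on }L^2(\Omega_{L-1},\pi).
\end{equation}
For $L=1$ this reads $H_1=1$. The operator $H_L$ is self-adjoint. By the
Perron--Frobenius theorem its least eigenvalue is simple and has a strictly
positive eigenfunction $g_L$. We normalize it by $g_L(\1)=1$. For $x\ge1$ let
\[
V_x=\{(\eta_x-p)\,h\;:\;h\text{ a function of }\eta_1,\dots,\eta_{x-1}\}.
\]
The constants and $V_1,\dots,V_L$ are mutually orthogonal, and a count of
dimensions shows that they span $L^2(\Omega_L,\pi)$.

\begin{lemma}\label{lem:killed}
The least eigenvalue of $H_L$ is $\lambda_L$. It is non-increasing in $L$, and
$0<g_L\le1$. Moreover, for $1\le x\le L$ and every function $h$ on
$\Omega_{x-1}$,
\begin{equation}\label{eq:block}
-\cL_L\bigl[(\eta_x-p)h\bigr]=(\eta_x-p)\,H_xh .
\end{equation}
\end{lemma}

\begin{proof}
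Call the least eigenvalue $\mu_L$. It is positive, since
$\mu_L\pi(g_L)=\pi(A_{L-1}g_L)>0$. By the spectral theorem there is $c_L>0$ such
that
\[
\bbP_\eta(\tau_L>t)=(e^{-tH_L}1)(\eta)\sim c_L\,g_L(\eta)\,e^{-\mu_Lt}
\qquad\text{as }t\to\infty .
\]
The two inequalities in \eqref{eq:coupling} now give $g_L\le g_L(\1)=1$ and
$\mu_{L+1}\le\mu_L$.

On $V_x$ we have $B_x=I$ and $B_y=0$ for $y>x$. Inserting this in \eqref{eq:gen}
gives \eqref{eq:block}. The nonzero eigenvalues of $-\cL_L$ are thus the
eigenvalues of $H_1,\dots,H_L$, and the least of these is $\mu_L$.
\end{proof}

We turn to the symmetry. From here to the end of Section \ref{sec:rec} we fix
$L\ge2$ and write $N=L-1$, $H=H_L$, $g=g_L$ and $\lambda=\lambda_L$. Then
\begin{equation}\label{eq:Hfull}
H=B_1+A_1B_2+\dots+A_{N-1}B_N+A_N .
\end{equation}
This expression is unchanged if we reverse the order of the sites and exchange
the letters $A$ and $B$. To exploit this, define for $0\le x\le N$
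\[
\phi_x=p^{-x/2}\,\eta_1\cdots\eta_x,\qquad
u_x=\ip g{\phi_x},\qquad r_x=\ip g{A_N\phi_x}.
\]
Each $\phi_x$ is a unit vector, and $\phi_0=1$. The contribution of the
configuration $\1$ alone gives
\begin{equation}\label{eq:u}
u_x\ge p^N .
\end{equation}

\begin{lemma}[Reflection identities]\label{lem:sym}
For $0\le x\le N$,
\[
u_x=u_{N-x}\qquad\text{and}\qquad\lambda u_x=r_x+r_{N-x}.
\]
\end{lemma}

\begin{proof}
The space $L^2(\Omega_N,\pi)$ is the $N$-th tensor power of the plane
$L^2(\Omega_1,\pi)$. In that plane consider the unit vectors $a=\eta_1/\sqrt p$
and $b=1$. The orthogonal projections $A_1$ and $B_1$ have kernels $\bbR a$ and
$\bbR b$ respectively. So the orthogonal reflection $U$ which exchanges $a$ and
$b$ satisfies $UA_1U=B_1$. Define an orthogonal involution $\Theta$ of
$L^2(\Omega_N,\pi)$ by
\[
\Theta(f_1\otimes\dots\otimes f_N)=Uf_N\otimes\dots\otimes Uf_1 .
\]
Then $\Theta A_y\Theta=B_{L-y}$ and $\Theta B_y\Theta=A_{L-y}$ for $1\le y\le N$.
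By \eqref{eq:Hfull}, $\Theta$ commutes with $H$. Also
$\Theta\phi_x=\phi_{N-x}$, because
$\phi_x=a^{\otimes x}\otimes b^{\otimes(N-x)}$.

Since $\lambda$ is a simple eigenvalue of $H$, we have $\Theta g=\pm g$. The sign
is $+$, because $\pi(\Theta g)=\ip g{\phi_N}>0$. It follows that $u_x=u_{N-x}$
and that
\[
\ip g{B_1\phi_x}=\ip g{A_N\phi_{N-x}}=r_{N-x}.
\]
Finally, $A_y\phi_x=0$ for $1\le y\le x$, and $B_y\phi_x=0$ for $y>x$. Every
product $A_yB_{y+1}$ in \eqref{eq:Hfull} therefore annihilates $\phi_x$, and
\[
\lambda u_x=\ip g{H\phi_x}=\ip g{B_1\phi_x}+\ip g{A_N\phi_x}=r_{N-x}+r_x .
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}\label{sec:rec}

Each identity of Lemma \ref{lem:sym} gives one of the two bounds.

\subsection{Lower bound on the gap}

For $1\le x\le N$ the function
\[
\frac{\phi_x-\sqrt p\,\phi_{x-1}}{\sqrt q}
=\frac{\eta_x-p}{\sqrt{pq}}\;\phi_{x-1}
\]
is a unit vector of $V_x$. Its scalar product with $g$ is
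$w_x=(u_x-\sqrt p\,u_{x-1})/\sqrt q$. By Lemma \ref{lem:killed}, the operator
$-\cL_N$ preserves each $V_x$ and is at least $\lambda_x$ on it. Since
$\|g\|\le1$, we obtain
\begin{equation}\label{eq:bessel}
\lambda\ge\ip g{Hg}\ge\ip g{-\cL_Ng}\ge\sum_{x=1}^N\lambda_xw_x^2 .
\end{equation}
The first reflection identity gives $w_{L-x}=(u_{x-1}-\sqrt p\,u_x)/\sqrt q$.
Using \eqref{eq:u} and $1-\sqrt p\ge q/2$,
\[
w_x+w_{L-x}=\frac{(1-\sqrt p)(u_x+u_{x-1})}{\sqrt q}\ge\sqrt q\,p^N .
\]
So at least one of $w_x^2$ and $w_{L-x}^2$ is no smaller than $qp^{2N}/4$. The
sets $\{x,L-x\}$ with $L/2\le x<L$ are disjoint, and $\lambda_{L-x}\ge\lambda_x$
for these $x$. Each such set thus contributes at least $\lambda_xqp^{2N}/4$ to
the sum in \eqref{eq:bessel}. This proves the left inequality in \eqref{eq:rec}.

\subsection{Upper bound on the gap}

For $1\le x\le N$ let $\chi_x=\eta_1\cdots\eta_{x-1}(1-\eta_x)$ be the indicator
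that the leftmost vacancy is at $x$. We claim that
\begin{equation}\label{eq:flux}
\ip g{A_N\chi_x}\le q\lambda_x .
\end{equation}
Indeed, let $f=(\eta_x-p)g_x$. By \eqref{eq:block}, $-\cL_Nf=\lambda_xf$. Since
$0<g_x\le g_x(\1)=1$, we have $f\le q$ everywhere and $f=-p$ where $\chi_x=1$.
Hence $\chi_x\le q-f$. Now use $g>0$, $A_N=H+\cL_N$ and $\lambda_x\ge\lambda$:
\[
\ip g{A_N\chi_x}\le\ip g{(H+\cL_N)(q-f)}
=q\lambda\,\pi(g)+(\lambda_x-\lambda)\ip gf
\le q\lambda_x\,\pi(g).
\]
As $\pi(g)\le1$, the claim follows.

Let $m=\lfloor N/2\rfloor$, so that $m+1=\lceil L/2\rceil$. If $N$ is vacant and
the first $m$ sites are filled, the leftmost vacancy is one of $m+1,\dots,N$.
Therefore, for $m\le j\le N$,
\[
A_N\phi_j\le p^{-N/2}\sum_{x=m+1}^NA_N\chi_x\qquad\text{pointwise.}
\]
Apply this with $j=m$ and with $j=N-m$. By \eqref{eq:u}, the second reflection
identity and \eqref{eq:flux},
\[
\lambda p^N\le\lambda u_m=r_m+r_{N-m}\le2p^{-N/2}\,q\sum_{L/2\le x<L}\lambda_x .
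\]
This proves the right inequality in \eqref{eq:rec}. \qed

\section{Proof of Theorem \ref{thm:main}}

We may assume $d\ge1$ and $L\ge2$. A \emph{tournament sequence with $k$ steps} is
a sequence of integers
\[
1=x_0<x_1<\dots<x_k\qquad\text{with }x_i\le2x_{i-1}\text{ for }1\le i\le k .
\]
Let $Z_y(z)$ be the sum of $z^k$ over all tournament sequences ending at $y$,
where $k$ is the number of steps. Then $Z_1=1$, and removing the last term of a
sequence gives $Z_y(z)=z\sum_{y/2\le x<y}Z_x(z)$ for $y\ge2$.

Set $C=4e^{16d}$. Since $p\ge e^{-2q}$, we have $p^{2y}\ge4/C$ for $y\le4d/q$.
Theorem \ref{thm:rec} and induction on $y$ yield
\begin{equation}\label{eq:Z}
Z_y(q/C)\le\lambda_y\le Z_y(Cq),\qquad1\le y\le4d/q .
\end{equation}
We count tournament sequences by comparison with the simplices
\[
\Delta_k(s,s')=\Bigl\{t\in\bbR^k:\
s'\ge\frac{t_1}2\ge\frac{t_2}4\ge\dots\ge\frac{t_k}{2^k}>s\Bigr\}.
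\]
Rescaling the coordinates shows that
\begin{equation}\label{eq:vol}
\operatorname{vol}\Delta_k(s,s')=(2s'-2s)^k\,\frac{2^{\binom k2}}{k!}.
\end{equation}

\subsection{Upper bound on the relaxation time}

Take $t\in\Delta_{n+1}(\frac12,1)$ and put $x_0=1$, $x_i=\lceil t_i\rceil$. Then
$2^{i-1}<x_i\le2^i$ and $x_i\le2x_{i-1}$. So $(x_i)$ is a tournament sequence
with $n+1$ steps which ends in $(2^n,2^{n+1}]$. The points $t$ giving the same
sequence lie in one unit cube. By \eqref{eq:vol} there are at least
$2^{\binom{n+1}2}/(n+1)!$ such sequences.

We have $L\le2^n$ and $2^{n+1}\le4d/q$. Monotonicity of the gap and \eqref{eq:Z}
give
\[
2^n\lambda_L\ge\sum_{2^n<y\le2^{n+1}}\lambda_y
\ge\Bigl(\frac qC\Bigr)^{n+1}\frac{2^{\binom{n+1}2}}{(n+1)!}.
\]
Since $\binom{n+1}2=\binom n2+n$ and $n+1\le2^{n+1}$, we conclude that
\begin{equation}\label{eq:upper}
\Trel(L)\le\frac{(2C)^{n+1}}q\;\frac{n!}{q^n2^{\binom n2}} .
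\end{equation}

\subsection{Lower bound on the relaxation time}

To a tournament sequence with $n$ steps attach the unit cube
$\prod_{i=1}^n(x_i+1,x_i+2]$. These cubes are disjoint. They lie in
$\Delta_n(0,2)$, because their points satisfy $t_1\le4$ and
$t_i\le2x_{i-1}+2<2t_{i-1}$ for $i\ge2$. By \eqref{eq:vol} there are at most
$4^n2^{\binom n2}/n!$ tournament sequences with $n$ steps.

A tournament sequence ending at $L$ has at least $n$ steps, since $x_k\le2^k$. It
is determined by its first $n$ steps and the set of its remaining terms, which is
a subset of $\{1,\dots,L\}$. Hence, for $z>0$,
\[
Z_L(z)\le\frac{4^n2^{\binom n2}}{n!}\,z^n(1+z)^L .
\]
Taking $z=Cq$ and using \eqref{eq:Z} and $qL\le d$, we get
\begin{equation}\label{eq:lower}
\Trel(L)\ge\frac{e^{-Cd}}{(4C)^n}\;\frac{n!}{q^n2^{\binom n2}} .
\end{equation}

Finally, $q<1/2$ gives $n+1\le\log_2(4d/q)\le\log_2(8d)\log_2(1/q)$. So the
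factors $(2C)^{n+1}/q$ and $e^{Cd}(4C)^n$ are bounded by powers of $1/q$ whose
exponents depend only on $d$. Thus \eqref{eq:upper} and \eqref{eq:lower} imply
\eqref{eq:main}. \qed

\section{Time scale separation and dynamic heterogeneity: proofs}

\subsection{Proof of Theorem \ref{thm:sep}}

The shortest tournament sequences ending at $L$ have exactly
$n=\lceil\log_2L\rceil$ steps, an example being $x_i=\min(2^i,L)$. So $Z_L$ is a
polynomial, independent of $q$, whose lowest term has degree $n$. Part (i)
follows from \eqref{eq:Z}.

For (ii), apply the right inequality in \eqref{eq:rec} to the length $2L$. The
sum has $L$ terms, each at most $\lambda_L$, and this gives \eqref{eq:double}.
For $L=d/q^\gamma$ the factor $p^{4L}/(2qL)$ is of order $q^{\gamma-1}$. \qed

\subsection{Proof of Theorem \ref{thm:nosep}}

Let $d<d'$ and let $\ell$ be an integer with
$\lfloor d/q\rfloor\le\ell\le d'/q$. For small $q$ we have $q\ell\ge d/2$ and
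$\ell':=\lfloor3\ell/2\rfloor\ge4\ell/3$. The sum in \eqref{eq:rec} for the
length $\ell'$ includes all the integers $x\in[3\ell/4,\ell]$. There are at least
$\ell/4$ of them, and $\lambda_x\ge\lambda_\ell$ for each. Hence
\[
\lambda_{\ell'}\ge\frac{p^{3\ell}q\ell}{16}\,\lambda_\ell
\ge\frac{d\,e^{-6d'}}{32}\,\lambda_\ell .
\]
Starting from $\lfloor d/q\rfloor$, the map $\ell\mapsto\ell'$ passes $d'/q$ in a
number of steps that is bounded uniformly in $q$. Monotonicity of the gap
completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:het}}

By \eqref{eq:double} there is $c>0$ such that, for small $q$,
\begin{equation}\label{eq:ratio}
\lambda_\ell/\lambda_{2\ell}\ge c\,q^{\gamma-1}.
\end{equation}
Given this, part (i) is proved as in \cite{CFM}. In part (ii) the eigenfunction
takes the place of the bottleneck used there.

\begin{proof}[Proof of (i)]
The coins at a site $z$ are independent of the times of the legal rings at $z$.
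Hence $\bbP_\eta(\eta_z(t)=0,\ \tau_z\le t)\le q$. Outside an event of
probability at most $qL=o(1)$, no site that is vacant at time $t$ has had a legal
ring.

Fix $z<z'\le z+\ell$. Whether $z$ stays vacant during $[0,t]$ depends only on the
clocks and coins up to $z$. On that event the spins in $(z,z']$ follow, until
time $t$, an independent East process of length $z'-z$. By \eqref{eq:coupling},
the probability that $z$ stays vacant and $z'$ has no legal ring is at most
\[
\bbP_{\1}(\tau_\ell>t)\le p^{-\ell}\ip1{e^{-tH_\ell}1}
\le p^{-\ell}e^{-t\lambda_\ell}.
\]
Here $p^{-\ell}\to1$, and $t\lambda_\ell\ge cq^{\gamma-1}$ by \eqref{eq:ratio}. A
union bound over the $o(q^{-2})$ pairs $(z,z')$ finishes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
It suffices to show that $\bbP_\eta(\tau_L>t)\to1$. Let $z=L-2\ell$ and condition
on the clocks and coins of the sites up to $z$. Identify the sites strictly
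between $z$ and $L$ with $1,\dots,2\ell-1$. Their spins start from $\1$ and,
killed at $\tau_L$, form a Markov chain with generator $-H(s)$ at time $s$. Here
$H(s)=H_{2\ell}$ if $z$ is vacant at time $s$ (always, if $z=0$), and
$H(s)=H_{2\ell}-B_1$ otherwise. In both cases $H(s)$ is self-adjoint and
$0\le H(s)\le H_{2\ell}$ as quadratic forms.

Let $v_s$ be $\pi(\1)$ times the density with respect to $\pi$ of the law of this
killed chain at time $s$. Then $v_0$ is the indicator of $\{\1\}$ and
$\dot v_s=-H(s)v_s$. The conditional probability of $\{\tau_L>t\}$ equals
$\pi(v_t)/\pi(\1)\ge\pi(v_t)$. With $g=g_{2\ell}$, completing the square gives
\[
\frac{d}{ds}\|v_s-g\|^2
=\tfrac12\ip g{H(s)g}-2\ip{v_s-\tfrac12g}{H(s)(v_s-\tfrac12g)}
\le\tfrac12\lambda_{2\ell}.
\]
Since $0<g\le g(\1)=1$ and $\pi(\1)\ge1-2q\ell$, we have $\|v_0-g\|^2\le2q\ell$
and $\pi(g)\ge1-2q\ell$. Therefore
\[
\pi(v_t)\ge\pi(g)-\|v_t-g\|
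\ge1-2q\ell-\bigl(2q\ell+\tfrac12t\lambda_{2\ell}\bigr)^{1/2}.
\]
The right side does not depend on the conditioning. It tends to $1$, because
$q\ell\to0$ and $t\lambda_{2\ell}\le q^{1-\gamma}/c$ by \eqref{eq:ratio}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D.~Aldous and P.~Diaconis, \emph{The asymmetric one-dimensional
constrained Ising model: rigorous results}, J. Stat. Phys. \textbf{107} (2002),
945--975.

\bibitem{CMRT} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli,
\emph{Kinetically constrained spin models}, Probab. Theory Related Fields
\textbf{140} (2008), 459--504.

\bibitem{CMST} N.~Cancrini, F.~Martinelli, R.~Schonmann and C.~Toninelli,
\emph{Facilitated oriented spin models: some non equilibrium results}, J. Stat.
Phys. \textbf{138} (2010), 1109--1123.

\bibitem{CFM} P.~Chleboun, A.~Faggionato and F.~Martinelli, \emph{Time scale
separation and dynamic heterogeneity in the low temperature East model}, Comm.
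Math. Phys. \textbf{328} (2014), 955--993. Numbering refers to arXiv:1212.2399.

\bibitem{CFM2} P.~Chleboun, A.~Faggionato and F.~Martinelli, \emph{Relaxation to
equilibrium of generalized East processes on $\mathbb Z^d$: renormalization group
analysis and energy-entropy competition}, Ann. Probab. \textbf{44} (2016),
1817--1863.

\bibitem{CDG} F.~Chung, P.~Diaconis and R.~Graham, \emph{Combinatorics for the
East model}, Adv. in Appl. Math. \textbf{27} (2001), 192--206.

\bibitem{CK} M.~Cook and M.~Kleber, \emph{Tournament sequences and Meeussen
sequences}, Electron. J. Combin. \textbf{7} (2000), R44. arXiv:math/0002220.

\bibitem{EJ} Y.~S.~Elmatad and R.~L.~Jack, \emph{Space-time phase transitions in
the East model with a softened kinetic constraint}, J. Chem. Phys. \textbf{138}
(2013), 12A531. arXiv:1210.1614.

\bibitem{H} I.~Hartarsky, \emph{Bisection for kinetically constrained models
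revisited}, arXiv:2104.07883.

\bibitem{HT} I.~Hartarsky and C.~Toninelli, \emph{Kinetically constrained
models}, arXiv:2412.13634.

\bibitem{JMS} R.~L.~Jack, P.~Mayer and P.~Sollich, \emph{Mappings between
reaction-diffusion and kinetically constrained systems: $A+A\leftrightarrow A$
and the FA model have upper critical dimension $d_c=2$}, J. Stat. Mech. (2006),
P03006. arXiv:cond-mat/0601529.

\bibitem{JE} J.~J\"ackle and S.~Eisinger, \emph{A hierarchically constrained
kinetic Ising model}, Z. Phys. B \textbf{84} (1991), 115--124.

\bibitem{SE} P.~Sollich and M.~R.~Evans, \emph{Glassy time-scale divergence and
anomalous coarsening in a kinetically constrained spin chain}, Phys. Rev. Lett.
\textbf{83} (1999), 3238--3241.

\end{thebibliography}

\end{document}
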